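# On the Server Bandwidth of Coded Video-on-Demand with Bandwidth-Limited Clients

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server multicasts a video to clients that request it at different times and can receive at only $n>1$ times the play rate. Eager, Vernon and Zahorjan conjectured that, with $N$ requests per video length, the server bandwidth must grow as $\eta\ln N$, where $\eta(1-e^{-n/\eta})=1$. We prove this conjecture by showing that the optimal bandwidth is $\eta\ln N+O(1)$. The converse holds for arbitrary nonlinear codes, and for a server that knows all requests in advance. We also show that coding cannot be ignored in this problem. A scheme that adds delayed copies of some streams to others strictly outperforms the periodic broadcast protocol of Evans and Kirkpatrick, which is optimal without coding, whenever that protocol uses more than twice the client bandwidth. Finally, we determine the optimal bandwidth of periodic broadcast, up to an additive constant, when the client buffer is limited as well.

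## I. Introduction

A popular video is requested by many clients, and hardly any two of them start at the same moment. Serving them separately takes a server bandwidth proportional to $N$, the mean number of requests during one video length. Multicast reduces this to about $\ln N$, because a client can record a later part of the video while that part is being sent for somebody else.

The protocols that attain $\ln N$ make a new client listen to essentially everything the server sends. A real client can receive only a small multiple $n$ of the play rate. For such clients, Eager, Vernon and Zahorjan [1] derived the estimate $\eta\ln(N/\eta+1)$, where $\eta>1$ is the solution of
$$\eta\left(1-e^{-n/\eta}\right)=1. \tag{1}$$
They conjectured that no protocol is asymptotically better.

The usual lower bounds count how often each part of the video must be sent. Such a count is not valid for coded transmissions. Clients of different ages hold different parts of the video, so one coded packet may deliver different data to each of them. This paper settles the conjecture with coding allowed.

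### A. Related Works

*1) Unlimited client bandwidth.* In periodic broadcast, a client may start at any time and waits $w$ before playing a video of length $L$. Harmonic broadcasting [2] and its refinements [3], [4] approach the bandwidth $\ln(1+L/w)$. Engebretsen and Sudan [5] proved this optimal even among coded protocols. For Poisson requests and immediate service, the corresponding bound is $\ln(N+1)$ [1].

*2) Limited client bandwidth.* Protocols for this case were developed in [1], [6]. For periodic broadcast, Evans and Kirkpatrick [7] obtained an exact trade-off, recalled in (3) below. Their lower bound is presented as applying to all protocols, but we will see that it does not cover coding across segments. To our knowledge, no bound that depends on $n$ was known for coded protocols.

*3) Coded multicasting.* The use of XORs against receiver side information goes back to Birk and Kol [8], and yields large gains in coded caching [9]. In our problem there is no placement phase: a client acquires its side information through the same limited link that feeds its playback. Our converse builds on two known techniques. Lemma 1 is a sliding-window form of the priority encoding inequality [10], in the spirit of [5]. Lemma 2 uses successive decoding from one memory, as in the caching converse of [11].

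### B. Main Contributions

- We prove the conjecture of [1] for all codes, with an additive error that depends only on $n$.
- We construct a coded scheme that strictly beats the trade-off of [7]. Hence the conclusion of [5], that coding is of no use, fails when reception is limited.
- We characterize periodic broadcast under simultaneous limits on reception and buffer size, again up to an additive constant.

### C. Paper Outline

Section II gives the model and the results. Sections III and IV present the uncoded and coded schemes, and Section V proves the converse. Section VI concludes, and the appendices contain the proofs of the lemmas.

## II. Problem Formulation and Main Results

### A. Formulation of the Delivery Problem

The play rate is normalized to $1$. A protocol fixes a resolution of $F$ bits per unit time, and the video consists of independent uniform bits $W_0,\dots,W_{LF-1}$. The *age* of a client is the time since its request. The client must output $W_i$, without error, at age $w+i/F$. We label positions in the video by the age $x\in[w,w+L)$ at which they are played, and write $i(x)=\lfloor F(x-w)\rfloor$.

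Requests form a Poisson process of rate $\lambda$ on the real line, and $N=\lambda L$. The value $\lambda=\infty$ denotes periodic broadcast, in which a client may start at every instant.

The server sends bits at arbitrary instants, and each bit is an arbitrary function of the video. The instants and the functions may depend on the entire request sequence, which is known to all parties. The instants do not depend on the video. The *server bandwidth* is the upper limit, as $S\to\infty$, of the expected number of bits sent in $(0,S]$ divided by $FS$. A protocol is *uncoded* if every bit sent is one of the $W_i$.

A client chooses, possibly adaptively, which of the bits sent after its request to receive. By age $t$ it may have received at most $nFt$ bits, where $n>1$. Our schemes also keep the instantaneous reception rate at most $n$. The client may retain at most $MF$ bits at any time. Unless stated otherwise, $M=\infty$.

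The optimal bandwidth $B^\star$ is the least $B$ such that, for every $\varepsilon>0$, some protocol with $F\ge1/\varepsilon$ meets the parameters $(L,w,n,M,B)$ to within $\varepsilon$. We may therefore describe schemes in fluid terms, since rounding finitely many segments to whole bits costs $O(1/F)$.

Throughout, $\ln^+x=\max\{\ln x,0\}$ and
$$d=w+\frac1\lambda,\qquad \gamma=\frac{\eta}{\eta-1},\qquad \kappa=\frac1{\gamma-1-\ln\gamma}.$$
We assume $d>0$. From (1) and $\gamma-1=\gamma/\eta$ we obtain
$$\eta\ln\gamma=n,\qquad \kappa(\gamma-n)=\eta. \tag{2}$$

### B. Main Results

The first result is known in substance [1], [3], [6], [7]. We include it to fix the constants in our model.

**Theorem 1.** *For every $M\in(0,\infty]$, uncoded protocols achieve*
$$B^\star\le \eta\ln^+\frac{\min\{L+w,\,2\eta M\}}{d}+\frac{L}{2M}+1 .$$

Next, let $f$ be the solution on $[0,\infty)$ of
$$f(v)=1+\int_{(v-n)^+}^{v}f(u)\,du,\qquad\text{that is,}\qquad f(v)=\sum_{j=0}^{\lfloor v/n\rfloor}\frac{(jn-v)^j}{j!}\,e^{v-jn}.$$
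This function is continuous, strictly increasing and unbounded. The bandwidth $B_0$ of the periodic broadcast protocol in [7] is given by
$$f(B_0)=1+L/w. \tag{3}$$
No uncoded protocol does better. Appendix D gives a short proof of this in our model.

**Theorem 2.** *For periodic broadcast with $B_0>2n$, we have $B^\star<B_0$.*

The scheme is described in Section IV. Our main result bounds every code from below.

**Theorem 3.** *For all $L$, $w$, $\lambda$ and $n>1$,*
$$B^\star\ge\eta\ln\frac{L+w}{d}-n(1+\kappa).$$

**Corollary 1.** *For immediate service ($w=0$) and $N\ge1$, Theorems 1 and 3 give*
$$\eta\ln N-n(1+\kappa)\le B^\star\le\eta\ln N+1 .$$
*In particular, $B^\star=\eta\ln(N/\eta+1)+O(1)$, which proves the conjecture of [1].*

For $n=2$, we have $\eta\approx1.255$ and $n(1+\kappa)<2.9$.

**Theorem 4.** *There is a constant $C_n$, depending only on $n$, such that*
$$B^\star\ge\eta\ln^+\frac{\min\{L+w,\,M\}}{d}+\frac{L}{2(M+1/\lambda)}-C_n .$$
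*Consequently, for periodic broadcast and uniformly in $L$, $w$ and $M$,*
$$B^\star=\eta\ln^+\frac{\min\{L+w,\,M\}}{w}+\frac{L}{2M}+O(1).$$

Theorems 3 and 4 are proved in Section V.

### C. Illustrative Example

**Example 1.** The coding gain is easiest to see when the reception limit varies with age. Suppose a client may start in any time slot, and can receive $1,2,1,2$ packets in its first four slots. It needs packets $a_1,a_2$ by the end of its third slot, and $b_1,\dots,b_4$ by the end of its fourth.

In slot $k$, the server sends $b_k$ and $a_k\oplus b_{k-1}$, with the indices of $a$ taken modulo $2$ and those of $b$ modulo $4$. A client starting in slot $1$ proceeds as follows, and the other cases are cyclic shifts.

| Slot | Receives | Decodes |
|---|---|---|
| 1 | $b_1$ | $b_1$ |
| 2 | $b_2,\ a_2\oplus b_1$ | $b_2,\ a_2$ |
| 3 | $a_1\oplus b_2$ | $a_1$ |
| 4 | $b_4,\ a_2\oplus b_3$ | $b_4,\ b_3$ |

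Each coded packet gives an $a$-packet to younger clients and a $b$-packet to older ones. The bandwidth is $2$.

Without coding, every slot must contain two $b$-packets, because a client receives at most four of its six packets before its last slot. Moreover, any three consecutive slots must contain both $a$-packets. The bandwidth is then at least $8/3$. $\blacklozenge$

## III. An Uncoded Delivery Scheme: Proof of Theorem 1

If $w=0$, replace it by an arbitrarily small positive delay. Let $T(x)=\min\{x/\eta,\,2M\}$, and cut the video into short segments. The client receives the segment that begins at $x$ at a constant rate during the ages $(x-T(x),x]$. If $x\ge d$, the segment is repeated with period $T(x)$ on its own channel. If $x<d$, it is sent separately to each client. We evaluate the scheme in the limit of short segments.

*Server bandwidth.* The separate transmissions cost at most $\lambda(d-w)=1$, and they are absent when $\lambda=\infty$. The channels cost the integral of $1/T(x)$ over $d\le x\le L+w$. Splitting this integral at $x_c=2\eta M$ gives the other two terms of the theorem.

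*Reception rate.* At age $t$, the client listens only to positions between $t$ and $t'=\min\{\gamma t,\,t+2M\}$. Its rate is therefore at most $\int_t^{t'}dx/T(x)$. This equals $\eta\ln\gamma=n$ for $t\le x_c/\gamma$, and it equals $1$ for $t\ge x_c$. In between, it equals
$$\eta\ln\frac{x_c}{t}+\frac{t+2M-x_c}{2M}.$$
This expression is convex in $t$, with endpoint values $n$ and $1$, so it is at most $n$.

*Buffer.* Played data is discarded, so the amount stored at age $t$ is at most
$$\int_t^{t'}\Big(1-\frac{x-t}{T(x)}\Big)dx\le\int_t^{t+2M}\Big(1-\frac{x-t}{2M}\Big)dx=M. \qquad\blacksquare$$

## IV. A Coded Delivery Scheme: Proof of Theorem 2

In the optimal uncoded protocol, the client's link is saturated up to a certain age and has spare capacity afterwards. We use the code of Example 1 to postpone some reception past that age.

Rescale time so that $w=1$, and set
$$C=e^{B_0+n},\qquad \alpha=\frac1{8C^2},\qquad \beta=\frac{\alpha}{8C}.$$
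By the continuity of $f$, we can fix $B\in[2n,B_0)$ such that
$$f(B)+\alpha\beta/4>f(B_0)=1+L. \tag{4}$$

### A. Segmentation

Let $m$ be a large integer and $\delta=n/m$. The server uses $J=\lceil B/\delta\rceil\ge2m$ channels of rate $\delta$, numbered from $0$. The client has $m$ *tuners*, each of which follows one channel at a time.

Segment $j$ occupies the positions $[y_j,y_{j+1})$, and *stream* $j$ is its cyclic repetition at rate $\delta$. Given start ages $s_j\in[0,y_j)$, define
$$y_{j+1}=y_j+\delta(y_j-s_j),\qquad y_0=1,\qquad y_j=0\ \text{ for }j<0. \tag{5}$$
Stream $j$ then has period $y_j-s_j$. A client that learns this stream over the ages $(s_j,y_j]$ knows the whole segment.

The uncoded protocol takes $s_j=y_{j-m}$, so that the tuner released by channel $j-m$ moves to channel $j$. Denote the resulting sequence by $f_j$. It satisfies
$$f_j=1+\delta\sum_{i=(j-m)^+}^{j-1}f_i .$$
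This is the Riemann-sum version of the equation for $f$, and $f$ is locally Lipschitz. Hence the discrete Grönwall inequality gives $f_J\to f(B)$ as $m\to\infty$.

Every period in the uncoded protocol is at least $1$. This is clear for $j<m$, and each later period is $n$ times the mean of the preceding $m$ periods.

We now change some of the start ages. Let $a=\lfloor\alpha/\delta\rfloor$, $b=\lfloor\beta/\delta\rfloor$ and $D=a\delta/2$. For $k=0,\dots,b-1$, form the triple
$$p=J-m+k,\qquad q=p+a,\qquad r=J-b+k .$$
Since $b\le a$ and $a+2b\le m/2$, these $3b$ indices are distinct and lie among the last $m$ channels. All the $p$'s precede all the $q$'s, which precede all the $r$'s. For each triple, set
$$s_p=y_{q-m},\qquad s_q=y_{p-m},\qquad s_r=y_p-D. \tag{6}$$
Every other channel keeps $s_j=y_{j-m}$.

We check by induction on $j$ that these start ages are admissible. Nothing changes up to $y_{J-m}$. For $J-m\le j<J-m+a+b$, the period is at least
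$$y_{J-m}-y_{J-2m+a+b}\ge(m-a-b)\delta\ge\tfrac12 .$$
Since $p-m\ge0$, it follows that every triple satisfies
$$D\le y_{q-m}-y_{p-m},\qquad D\le y_q-y_p. \tag{7}$$
As $y_{q-m}<y_p$, we also get $y_{p-m}<y_p-D$. Thus $s_r>0$, and all the remaining periods are positive. Finally, (5) gives $y_j,f_j\le(1+\delta)^J\le C$ for $j\le J$. Each increment of either sequence is therefore at most $C\delta$.

### B. Encoding

For each triple, channel $p$ carries the XOR of stream $p$ and a copy of stream $q$ delayed by $D$. Every other channel carries its own stream. The server bandwidth is $J\delta$, which tends to $B$.

### C. Decoding

Channels outside the triples are received as in the uncoded protocol. Each triple is served by the tuners released by channels $p-m$, $q-m$ and $r-m$.

1. The first tuner follows channel $q$ during $(y_{p-m},\,y_p-D]$. It then follows channel $r$ during $(y_p-D,\,y_r]$.
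2. The second tuner follows channel $p$ during $(y_{q-m},\,y_p+D]$.
3. The third tuner follows channel $q$ during $(y_p,\,y_q]$. It is free by then, because $r-m=p-b<p$.

Segment $r$ is received directly.

To decode segment $p$, the client must cancel the delayed stream during $(y_{q-m},y_p]$. This requires stream $q$ over the ages $(y_{q-m}-D,\,y_p-D]$. By (7), the first tuner has recorded all of it. Thus segment $p$ is known at age $y_p$.

From then on, the client can cancel stream $p$ instead. Channel $p$ during $(y_p,\,y_p+D]$ then reveals stream $q$ over $(y_p-D,\,y_p]$, which is exactly the part that was skipped. By (7), this is complete no later than age $y_q$. Together with the direct receptions, it gives stream $q$ over all of $(s_q,y_q]$. Hence every segment meets its deadline.

### D. Length of the Video

Put $z_j=y_{j-m}-s_j$. Then (5) reads $y_{j+1}=y_j+\delta(y_j-y_{j-m})+\delta z_j$, and linearity gives
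$$y_J=f_J+\delta\sum_{j=0}^{J-1}z_j\,f_{J-1-j}.$$
Only the triples contribute to the sum. By (6),
$$z_q=-z_p=y_{q-m}-y_{p-m}\in[0,C\alpha],\qquad z_r=D-(y_p-y_{p-b})\ge D-C\beta .$$
The last quantity is positive for large $m$. Moreover, $f_{J-1-r}\ge1$ and $0\le f_{J-1-p}-f_{J-1-q}\le C\alpha$. Therefore
$$y_J\ge f_J+b\delta\left(D-C\beta-C^2\alpha^2\right).$$
As $m\to\infty$, the right side tends to
$$f(B)+\beta\Big(\frac\alpha2-\frac\alpha8-\frac\alpha8\Big)=f(B)+\frac{\alpha\beta}4 .$$
By (4), the segments hold the entire video for large $m$. Any surplus is padded with zeros. Hence $B^\star\le B<B_0$. $\blacksquare$

## V. Converse Proof

Fix a protocol with server bandwidth $B$. The bounds below are continuous in the parameters, so the slack $\varepsilon$ in the definition of $B^\star$ can be ignored.

Fix a horizon $S$. Let $\mathcal E$ be the set of bits sent in $(0,\,S+L+w]$, and put $B_S=\mathbb E|\mathcal E|/(FS)$. Then $\limsup_{S\to\infty}B_S=B$. Let $X(s,\tau)$ denote the bits of $\mathcal E$ sent in $(s,s+\tau]$.

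All entropies are computed for a fixed request sequence, and $\mathbb E$ averages over that sequence. Define
$$\varphi(x,\tau)=\mathbb E\,\frac1S\int_0^S I\big(W_{i(x)};X(s,\tau)\,\big|\,W_{<i(x)}\big)\,ds\ \in[0,1].$$
This measures how much a window of length $\tau$ reveals about position $x$ to someone who knows all earlier positions.

The first lemma expresses the limit on the server.

**Lemma 1.** *For every nondecreasing function $\tau:(w,w+L)\to(0,\infty)$,*
$$\int_w^{w+L}\frac{\varphi(x,\tau(x))}{\tau(x)}\,dx\le B_S .$$

**Remark 1.** For uncoded protocols, this inequality holds for every function $\tau$. For codes, monotonicity is necessary. In Example 1, three slots reveal both $a$-packets, and one slot then reveals two $b$-packets. The resulting sum $2/3+2$ exceeds the bandwidth.

The second lemma expresses the limits on the client.

**Lemma 2.** *For every $t\ge0$,*
$$\int_w^{w+L}\big[1-\varphi(x,(x-t)^+)\big]dx\le n\Big(t+\frac1\lambda\Big). \tag{8}$$
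*Moreover, for $w\le t\le w+L$,*
$$\int_t^{w+L}\big[1-\varphi(x,x-t)\big]dx\le e(t),\qquad e(t):=\min\Big\{(n-1)t+nd,\ M+\frac1\lambda+\frac1F\Big\}. \tag{9}$$

We add up the inequalities (9) for different ages $t$, with weights $\nu(t)$. If the weights are nonincreasing, the windows that occur can be sorted into nondecreasing functions $\tau$, so that Lemma 1 applies. This yields the following bound.

**Lemma 3.** *Let $\nu$ be continuous and nonincreasing on $(0,\infty)$, with $\nu(t)\ge\kappa/t^2$. Let $\mathcal I\subseteq[d,w+L]$ and $\ell:\mathcal I\to[0,\infty)$ be measurable. Suppose that every $t\in\mathcal I$ satisfies*
$$t+\ell(t)\le w+L,\qquad \int_t^{t+\ell(t)}\big(t+\ell(t)-u\big)\nu(u)\,du\le1. \tag{10}$$
*Then*
$$B\ge\int_{\mathcal I}\nu(t)\big(\ell(t)-e(t)\big)\,dt .$$

The three lemmas are proved in Appendices A, B and C.

### A. Limited Reception: Proof of Theorem 3

Take
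$$\nu(t)=\kappa/t^2,\qquad \ell(t)=(\gamma-1)t,\qquad \mathcal I=[d,\,(L+w)/\gamma].$$
If $\mathcal I$ is empty, the claimed bound is negative by (2). Otherwise, (10) holds because
$$\int_t^{\gamma t}(\gamma t-u)\frac{\kappa}{u^2}\,du=\kappa(\gamma-1-\ln\gamma)=1 .$$
Lemma 3 and (2) now give
$$B\ge\int_d^{(L+w)/\gamma}\Big(\frac{\kappa(\gamma-n)}{t}-\frac{\kappa nd}{t^2}\Big)dt\ \ge\ \eta\ln\frac{L+w}{\gamma d}-\kappa n\ =\ \eta\ln\frac{L+w}{d}-n(1+\kappa). \qquad\blacksquare$$

### B. Limited Reception and Buffer: Proof of Theorem 4

Let $M'=M+1/\lambda+1/F$ and $t_0=\sqrt{2\kappa}\,M'$. Take
$$\nu(t)=\max\Big\{\frac{\kappa}{t^2},\ \frac1{2M'^2}\Big\},$$
whose two branches meet at $t_0$. We use two disjoint sets of ages.

On $\mathcal I_1=[d,\ \min\{t_0,L+w\}/\gamma]$, take $\ell(t)=(\gamma-1)t$. Only the first branch of $\nu$ enters (10), so the preceding calculation applies. We omit $\mathcal I_1$ if its contribution is negative. The contribution is thus at least
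$$\eta\ln^+\frac{\min\{t_0,L+w\}}d-n(1+\kappa).$$

On $\mathcal I_2=[\max\{d,t_0\},\ w+L-2M']$, take $\ell(t)=2M'$. Only the second branch enters (10), and the integral there equals $1$. Here $\nu(t)(\ell(t)-e(t))\ge1/(2M')$. Since $d\le w+M'$, the length of $\mathcal I_2$ is at least $L-t_0-3M'$. The contribution is thus at least
$$\frac{L}{2M'}-\sqrt{\frac\kappa2}-\frac32 .$$

Add the two contributions, use $t_0\ge\sqrt{2\kappa}\,M$, and let $F\to\infty$. This proves the lower bound with
$$C_n=n(1+\kappa)+\eta\big|\ln\sqrt{2\kappa}\big|+\sqrt{\kappa/2}+3/2 .$$
For $\lambda=\infty$, the bound of Theorem 1 exceeds this one by at most $C_n+\eta\ln(2\eta)+1$. $\blacksquare$

## VI. Conclusion

We showed that clients with reception limit $n$ require a server bandwidth of $\eta\ln N+O(1)$, whatever code is used. We also showed that coding strictly improves on the optimal uncoded periodic broadcast when $B_0>2n$, although the saving is bounded by a constant depending on $n$.

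The saving that we prove is numerically small, and the exact coded optimum for given $L$ and $w$ remains open. So does the precise buffer term for finite $\lambda$, where our bounds differ by at most $L/(2\lambda M^2)+O(1)$.

## Appendix A: Proof of Lemma 1

Fix the requests, and list the bits of $\mathcal E$ as $X_1,X_2,\dots$ in order of their sending times $t_1\le t_2\le\cdots$. Define
$$h_j(\sigma,i)=H\big(X_j\,\big|\,W_{<i},\ \{X_k:k<j,\ t_k>t_j-\sigma\}\big).$$
This quantity lies in $[0,1]$ and is nonincreasing in both $\sigma$ and $i$. By the chain rule,
$$I\big(W_i;X(s,\tau)\mid W_{<i}\big)=\sum_{j:\,s<t_j\le s+\tau}\big[h_j(t_j-s,i)-h_j(t_j-s,i+1)\big].$$
Integrating over all real $s$ gives
$$\frac1\tau\int_{\mathbb R}I\big(W_i;X(s,\tau)\mid W_{<i}\big)\,ds=\sum_j\int_0^1\big[h_j(\theta\tau,i)-h_j(\theta\tau,i+1)\big]d\theta .$$

Now let $\tau_0\le\tau_1\le\cdots$. Apply this identity with $\tau=\tau_i$, and sum over $i$. Since $h_j(\theta\tau_i,i+1)\ge h_j(\theta\tau_{i+1},i+1)$, the sum over $i$ is at most $1$ for each $j$ and $\theta$, by telescoping. Hence
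$$\sum_i\frac1{\tau_i}\int_0^S I\big(W_i;X(s,\tau_i)\mid W_{<i}\big)\,ds\le|\mathcal E| .$$
Take $\tau_i=\tau(w+(i+\xi)/F)$ and integrate over $\xi\in(0,1)$. Dividing by $FS$ and taking expectations proves the lemma. $\blacksquare$

## Appendix B: Proof of Lemma 2

Fix the requests and an instant $s\in[0,S]$. Consider the client that made the last request at or before $s-t$. Its age at time $s$ is $t+g$, where $g\ge0$ and $\mathbb Eg=1/\lambda$. Let $Z$ be the string of bits it has received by time $s$. Its choices form a binary decision tree of depth at most $nF(t+g)$, so $H(Z)\le nF(t+g)$.

Put $x_i=w+i/F$ and $V_i=X(s,(x_i-t)^+)$. These windows are nested. The client outputs $W_i$ at time $s+x_i-t-g$, so $W_i$ is a function of $(Z,V_i)$. Therefore
$$H(W_i\mid W_{<i},V_i)=I(W_i;Z\mid W_{<i},V_i)\le H(Z\mid W_{<i},V_i)-H(Z\mid W_{\le i},V_{i+1}).$$
Summing over $i$ gives
$$\sum_iH(W_i\mid W_{<i},V_i)\le H(Z). \tag{11}$$

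For $i=i(x)$ we have $x\ge x_i$, and hence
$$1-I\big(W_i;X(s,(x-t)^+)\mid W_{<i}\big)\le H(W_i\mid W_{<i},V_i).$$
Integrate over $x$, apply (11), and average over $s$ and the requests. This gives (8).

If $w\le t\le w+L$, the positions $x\le t$ contribute exactly $t-w$ to (8). The remaining positions therefore contribute at most $(n-1)t+w+n/\lambda\le(n-1)t+nd$.

For the other bound in (9), let $Z$ instead be the client's memory at time $s$, so that $H(Z)\le MF$. Each $W_i$ with $x_i>t+g$ is still a function of $(Z,V_i)$. Thus (11) holds with the sum restricted to these indices. The other positions $x\ge t$ have total length at most $g+1/F$, and the integrand is at most $1$ there. Averaging as before gives $M+1/\lambda+1/F$. $\blacksquare$

## Appendix C: Proof of Lemma 3

For $0\le\tau<x$, let
$$G(x,\tau)=\int_0^\tau\sigma\,\nu(x-\sigma)\,d\sigma .$$
As a function of $\tau$, it increases continuously and strictly from $0$. It tends to infinity as $\tau\to x$, because $\nu(t)\ge\kappa/t^2$. So for each $\theta\in(0,1]$ there is a unique $\tau_\theta(x)$ with $G(x,\tau_\theta(x))=\theta$.

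Since $\nu$ is nonincreasing, $G$ is nonincreasing in $x$. Hence each $\tau_\theta$ is nondecreasing. Apply Lemma 1 to $\tau_\theta$ and integrate over $\theta$. The substitution $\theta=G(x,\tau)$, for which $d\theta=\tau\nu(x-\tau)\,d\tau$, gives
$$B_S\ge\int_w^{w+L}\int_0^{\tau_1(x)}\varphi(x,\tau)\,\nu(x-\tau)\,d\tau\,dx .$$

If $t\in\mathcal I$ and $t\le x\le t+\ell(t)$, then (10) gives
$$G(x,x-t)=\int_t^x(x-u)\nu(u)\,du\le1 .$$
Thus $x-t\le\tau_1(x)$. Substitute $\tau=x-t$ and keep only these pairs $(t,x)$. By (9) and $\varphi\le1$,
$$B_S\ge\int_{\mathcal I}\nu(t)\int_t^{t+\ell(t)}\varphi(x,x-t)\,dx\,dt\ge\int_{\mathcal I}\nu(t)\big(\ell(t)-e(t)\big)\,dt .$$
Letting $S\to\infty$ completes the proof. $\blacksquare$

## Appendix D: The Uncoded Bound of Evans and Kirkpatrick

Consider an uncoded protocol with $\lambda=\infty$. Let $\rho(x)>0$ be the number of copies of $W_{i(x)}$ in $\mathcal E$, divided by $S$. Then $\int_w^{w+L}\rho=B_S$ and $\varphi(x,\tau)\le\tau\rho(x)$.

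Let $y:[0,B_S]\to[w,w+L]$ be the inverse of $x\mapsto\int_w^x\rho$. Restricting the integral in (8) to $x\le y(v)$ gives
$$y(v)-w\le nt+\int_0^v\big(y(u)-t\big)^+du .$$
Choose $t=y(v-n)$ if $v\ge n$, and $t=0$ otherwise. In both cases,
$$y(v)\le w+\int_{(v-n)^+}^{v}y(u)\,du .$$
Grönwall's inequality, applied to $(y-wf)^+$, gives $y\le wf$. Hence $1+L/w\le f(B_S)$, and letting $S\to\infty$ yields $B\ge B_0$. $\blacksquare$
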